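\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}

\title{On Independent Sets and Colorings in Linear Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $r\geq2$. We show that a linear $(r+1)$-uniform hypergraph $H$ with $n$ vertices and average degree $d\to\infty$ has
\[
 \alpha(H)\geq\left(\frac{\log d+(r-1-o(1))\log\log d}{rd}\right)^{1/r}n.
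\]
Earlier bounds had $(1-o(1))\log d$ in the numerator. We also prove that $\chi(H)\leq(1+o(1))(r\Delta/\log\Delta)^{1/r}$, where $\Delta$ is the maximum degree. This settles conjectures of Molloy and of Dhawan, Methuku and Vo. The bound holds for list coloring and DP-coloring, and the list version extends to hypergraphs with small codegrees. Finally, we determine asymptotically the largest fractional chromatic number of a $d$-degenerate linear hypergraph. All these results come from one inequality for the joint moments of a weighted selection process.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main results}
A set of vertices in a hypergraph $H$ is \emphd{independent} if it contains no edge, and $\alpha(H)$ denotes the maximum size of such a set. We call $H$ \emphd{linear} if any two edges share at most one vertex, and \emphd{uncrowded} if in addition it has no Berge cycle of length $3$ or $4$. For $(r+1)$-uniform hypergraphs with $n$ vertices and degree $d$, a lower bound of order $n(\log d/d)^{1/r}$ on $\alpha(H)$ is due to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS} in the uncrowded case, and to Duke, Lefmann and R\"odl~\cite{DLR} in the linear case with $r\geq2$.

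Yu and Zhang~\cite{YZa} and, independently, Dhawan, Methuku and Vo~\cite{DMVa} showed that uncrowded hypergraphs of average degree $d$ satisfy
\begin{equation}\label{eq:known}
 \alpha(H)\geq(1-o(1))\left(\frac{\log d}{rd}\right)^{1/r}n.
\end{equation}
Three extensions have followed. Schillewaert and Verstraete~\cite{SV} proved the maximum-degree form of \eqref{eq:known} for all linear hypergraphs; the average-degree form then follows from~\cite{YZb}. Fractional versions, for degeneracy and for individual degrees, were obtained in~\cite{DLMVY,YZd} for linear hypergraphs without Berge $4$-cycles. The coloring version was obtained in~\cite{DMVb,YZc} for uncrowded hypergraphs.

We strengthen all three, assuming only linearity. Our first theorem replaces the loss in \eqref{eq:known} by a gain in the second-order term. To our knowledge it is new even for uncrowded hypergraphs.

\begin{theo}\label{thm:main}
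Let $r\geq2$ and $\eta>0$, and let $d$ be sufficiently large in terms of $r$ and $\eta$. Every $n$-vertex linear $(r+1)$-uniform hypergraph $H$ of average degree $d$ satisfies
\[
 \alpha(H)\geq\left(\frac{\log d+(r-1-\eta)\log\log d}{rd}\right)^{1/r}n.
\]
\end{theo}

The second theorem gives a guarantee at each vertex, and it counts only the edges that end there.

\begin{theo}\label{thm:ordered}
For every $r\geq2$ there is $d_*=d_*(r)$ with the following property. Let $H$ be a linear $(r+1)$-uniform hypergraph with ordered vertices $v_1,\ldots,v_n$. Suppose that $d_1\geq\cdots\geq d_n\geq d_*$ and that each $v_i$ is the last vertex of at most $d_i$ edges. Then $H$ has a random independent set $I$ with
\[
 \P(v_i\in I)\geq\left(\frac{\log d_i-14r\log\log d_i}{rd_i}\right)^{1/r}\qquad\text{for every }i.
\]
\end{theo}

With all $d_i$ equal, this says that $d$-degenerate linear hypergraphs have fractional chromatic number at most $(1+o(1))(rd/\log d)^{1/r}$. Here the leading constant is optimal: Dhawan, Li, Methuku, Vo and Yuan~\cite[Theorem~1.5(ii)]{DLMVY} constructed $d$-degenerate hypergraphs of any fixed girth with fractional chromatic number at least $(1-o(1))(rd/\log d)^{1/r}$. Ordering the vertices by decreasing degree instead shows that the local bound proposed in~\cite[Conjecture~4.3]{YZa} holds for every linear hypergraph.

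The third theorem partitions the whole vertex set into independent sets whose average size meets the maximum-degree form of \eqref{eq:known}. We write $\chi$, $\chi_\ell$ and $\chi_{\mathrm{DP}}$ for the chromatic, list chromatic and DP-chromatic numbers.

\begin{theo}\label{thm:color}
Let $r\geq2$ and $\eta>0$, and let $\Delta$ be sufficiently large in terms of $r$ and $\eta$. Every linear $(r+1)$-uniform hypergraph $H$ of maximum degree at most $\Delta$ satisfies
\[
 \chi(H)\leq\chi_\ell(H)\leq\chi_{\mathrm{DP}}(H)\leq(1+\eta)\left(\frac{r\Delta}{\log\Delta}\right)^{1/r}.
\]
\end{theo}

The bound on $\chi(H)$ was conjectured by Dhawan, Methuku and Vo~\cite{DMVb}, who proved it with an extra factor $((4r-1)/(r-1))^{1/r}$. Its special case of $3$-uniform hypergraphs of girth at least $4$ is a 2019 conjecture of Molloy, also recorded in~\cite{DMVb}. For list coloring, even $\chi_\ell(H)=o(\Delta^{1/r})$ is stated there as unknown. For Steiner triple systems of order $n$, Theorem~\ref{thm:color} lowers the bound from $(\sqrt7+o(1))\sqrt{n/\log n}$ to $(1+o(1))\sqrt{n/\log n}$.

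For list coloring, linearity can be relaxed as well. Let $\Delta_j(H)$ be the largest number of edges containing a given $j$-set. Let $\Gamma(H)$ be the maximum, over distinct vertices $u,v$, of the number of $r$-sets that form an edge both with $u$ and with $v$.

\begin{theo}\label{thm:codegree}
Let $r\geq2$ and $\eta>0$, and let $f$ be sufficiently large in terms of $r$ and $\eta$. Let $H$ be an $(r+1)$-uniform hypergraph with at least one edge, with maximum degree at most $\Delta$, and with
\[
 \Delta_j(H)\leq\Delta^{(r+1-j)/r}(\log f)^{-20r}\qquad(2\leq j\leq r).
\]
Suppose that
\[
 \textup{(a)}\ \ \Delta_r(H)\leq\Delta^{1/r}/f,\qquad\text{or}\qquad
 \textup{(b)}\ \ f=\Delta^{1/r}\ \text{ and }\ \Gamma(H)\leq\Delta(\log f)^{-20r}.
\]
Then $\chi_\ell(H)\leq(1+\eta)(\Delta/\log f)^{1/r}$. In particular, $\alpha(H)\geq(1-\eta)(\log f/\Delta)^{1/r}|V(H)|$.
\end{theo}

Cooper and Mubayi~\cite{CM} proved $\chi(H)=O((\Delta/\log f)^{1/r})$ when $\Delta_j(H)\leq\Delta^{(r+1-j)/r}/f$ for all $2\leq j\leq r$. Part (a) gives the constant $1+o(1)$, allows lists, and needs the factor $f$ only for $j=r$. Part (b) is a coloring version of the independence bound in~\cite{SV}, where the savings in $\Delta_j$ and $\Gamma$ are powers of $\Delta$.

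We do not improve the leading constant $r^{-1/r}$ in \eqref{eq:known}. Its optimal value remains open; see Section~\ref{sec:open}.

\subsection{Basic definitions and notation}
Hypergraphs are finite and have no repeated edges. Logarithms are natural, and implicit constants may depend on $r$ and $\eta$. We assume $\eta<1$. We write $e-v$ for $e\setminus\{v\}$, and $N[v]$ for the set consisting of $v$ and all vertices sharing an edge with it. A \emphd{Berge $k$-cycle} $C_k$ consists of distinct edges $e_1,\ldots,e_k$ and distinct vertices $u_i\in e_i\cap e_{i+1}$, where $e_{k+1}=e_1$. As in~\cite{YZa}, $E_j(H)$ is the set of edges of size $j+1$, and for disjoint sets $A,K$ the \emphd{trace} $H[K|A]$ has vertex set $K$ and edges $e\cap K$, where $e\subseteq A\cup K$ and $|e\cap K|\geq2$.

A partition of the vertices of a hypergraph is \emphd{separated} if every set $N[v]$ has at most one vertex in each part. An \emphd{independent transversal} is an independent set with one vertex in each part.

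A \emphd{cover} of $H$ is obtained by replacing the vertices $v$ by disjoint sets $L_v$, called lists, and each edge $e$ by a family of pairwise disjoint transversals of $(L_v)_{v\in e}$. The number $\chi_{\mathrm{DP}}(H)$ is the least $q$ such that every cover with lists of size $q$ has an independent transversal~\cite{BK}. List coloring is the case in which $L_v$ consists of the pairs $(v,c)$ with $c$ a color allowed at $v$, and the edges are the available sets $e\times\{c\}$. We call this a \emphd{list cover}. Every list cover is separated by its lists. Every cover of a linear hypergraph is linear and is separated by its lists.

\subsection{Proof overview}

\emph{Joint moments.} Vertices are selected in rounds, with probabilities given by weights. A vertex that would complete an edge gets weight zero, and its weight is raised on the complementary event so as to preserve the mean. Two weights become correlated when a single selection threatens both vertices. We call the accumulated probability of such common threats their \emph{overlap}. While overlaps are small, every joint moment is at most a constant times its value for independent variables. This gives strong upper tails for polynomials in the weights and selections.

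\emph{Closing the argument.} Overlaps are themselves bounded by such polynomials. To avoid circularity, each vertex watches a set of nearby vertices and is discarded once two of them have a large overlap. A vertex therefore accumulates overlap only while the moment bound applies to the set it watches. The resulting estimates do not deteriorate with the number of rounds, and Theorem~\ref{thm:ordered} follows.

\emph{The second-order term.} For Theorem~\ref{thm:main} we select from a random half of the vertices. The available vertices of the other half carry a trace of polylogarithmic degree with very few short cycles. A second run of the process on this trace recovers the loss of the first run and gives the additional term.

\emph{Coloring.} Each list selects one vertex, in one of polylogarithmically many rounds. Since there are few rounds, the local lemma applies to the entire process at once. Conflicts caused by simultaneous selections are repaired from a small reserve in each list.

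\subsection{Relation to prior work}
Mean-preserving weights go back to Johansson; see~\cite[Chapter~13]{MR}. Our process is a version of the ordered process of Martinsson and Steiner~\cite{MS}, which was developed in~\cite{Dha,ADN}. The hypergraph update that we use is the one in~\cite{DLMVY,YZd}, where it is analyzed by a second moment in the absence of certain short cycles. What we add is the discarding rule based on overlaps, the bound on all joint moments, and the passage to transversals.

The principle that small codegrees can replace large girth appears in~\cite{BB,CJMS,SV}, and the parameter $\Gamma$ is taken from~\cite{BB}. Deriving upper tails from high moments is standard~\cite{JR}, as is repeated random sparsification~\cite{AKS,CM}. The passage from maximum to average degree is a quantitative form of the cleaning argument in~\cite{YZa,YZb}.

\subsection{Structure of the paper}
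Section~\ref{sec:lemmas} defines the process and proves the moment and tail bounds. Theorem~\ref{thm:ordered} is proved in Section~\ref{sec:ordered}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:color} treats colorings and depends only on Section~\ref{sec:lemmas}.

\section{Auxiliary lemmas}\label{sec:lemmas}

We quote three standard results.

\begin{theo}[Local lemma; see~\cite{MR}]\label{thm:lll}
Consider finitely many events, each determined by some of a family of independent trials. Suppose that, for each event, the probabilities of the events sharing a trial with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theo}

\begin{theo}[McDiarmid's inequality~\cite{McD}]\label{thm:mcd}
If $X$ is a function of independent trials and the $i$th trial changes it by at most $c_i$, then $\P(X\geq\E X+s)\leq\exp(-2s^2/\sum_ic_i^2)$ for $s>0$.
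\end{theo}

\begin{theo}[Chernoff bound; see~\cite{DR}]\label{thm:chernoff}
Let $X=\sum_ic_iX_i$ with $0\leq c_i\leq\tau$. Suppose that the $X_i$ are independent indicators, or that $X_i$ indicates that bin $i$ is empty after balls are thrown independently, with arbitrary distributions. Then $\P(X\leq(1-\xi)\E X)\leq\exp(-\xi^2\E X/(2\tau))$ for $0<\xi<1$.
\end{theo}

We use the moment method in the following form.

\begin{lemma}\label{lem:moment}
Let $Y_i$ be finitely many nonnegative random variables, let $S_i$ be sets of size at most $k$, and let $\phi_i$ be nonnegative set functions. Suppose that for all $i_1,\ldots,i_m$,
\[
 \E\prod_{j=1}^mY_{i_j}\leq C\prod_{j=1}^m\phi_{i_j}(S_{i_1}\cup\cdots\cup S_{i_{j-1}}),
\]
and that $\sum_i\phi_i(W)\leq M$ whenever $|W|\leq km$. Then $\P(\sum_iY_i\geq y)\leq C(M/y)^m$ for $y>0$.
\end{lemma}

\begin{proof}
Summing over $i_m$, then over $i_{m-1}$, and so on, gives $\E(\sum_iY_i)^m\leq CM^m$. Apply Markov's inequality.
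\end{proof}

We now set up the process. Let $G$ be $(r+1)$-uniform, where $r\geq1$, with a separated partition into \emphd{blocks}. Each block has a positive integer \emphd{time}, and $t(v)$ is the time of the block containing $v$. An edge is \emphd{ordered} if its vertices have distinct times. Its last vertex is then its \emphd{head}, its second-last vertex is its \emphd{neck}, and the other $r-1$ vertices form its \emphd{base}.

Each vertex $v$ has a \emphd{watched set} $Z_v\subseteq V(G)$ and positive parameters $p_v,\lambda_v,\delta_v,\tau_v$ with
\begin{equation}\label{eq:caps}
 \lambda_v\geq1,\qquad p_ve^{\lambda_v+1}\leq\tau_v\leq\frac1{2\lambda_v},\qquad \tau_u\leq\tau_v\ \text{ if }t(u)\leq t(v).
\end{equation}

\medskip
\hrule\smallskip
\noindent\textbf{Algorithm 1} Weighted selection with overlap control
\smallskip\hrule\smallskip
\noindent\textbf{Input}: The hypergraph $G$, with blocks, times, watched sets and parameters as above.\\
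\textbf{Output}: A set $A$ of selected vertices, and a final weight for each vertex.

\smallskip\noindent
Start with $A=\varnothing$, \emphd{weights} $x_v(0)=p_v$, \emphd{loads} $h_v(0)=0$, and \emphd{overlaps} $\omega_{uv}(0)=0$ for distinct $u,v$. In round $t=1,2,\ldots$ do the following.
\begin{enumerate}
\item For each block $B$ of time $t$ and each $w\in B$, put
\[
 \pi_w=\frac{x_w(t-1)}{\max\{1,\sum_{u\in B}x_u(t-1)\}}.
\]
Write $\pi(W)=\sum_{w\in W}\pi_w$.
\item For $t(v)>t$, let $N_t(v)$ be the set of vertices of time $t$ that are necks of ordered edges with head $v$ and base contained in $A$. Put $h_v(t)=h_v(t-1)+\pi(N_t(v))$.
\item A vertex $v$ with $t(v)>t$ is \emphd{active} if $h_v(t)\leq\lambda_v$ and $\omega_{ab}(t-1)\leq\delta_v$ for all distinct $a,b\in Z_v$. Otherwise it is \emphd{discarded}.
\item If $u$ and $v$ are both active, put $\omega_{uv}(t)=\omega_{uv}(t-1)+\pi(N_t(u)\cap N_t(v))$. All other overlaps stay unchanged.
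\item Independently, each block of time $t$ selects at most one of its vertices, choosing $w$ with probability $\pi_w$. Add the selected vertices to $A$.
\item If $v$ is active and $A\cap N_t(v)=\varnothing$, put
\[
 x_v(t)=x_v(t-1)\prod_{w\in N_t(v)}(1-\pi_w)^{-1}.
\]
For every other $v$ with $t(v)>t$, put $x_v(t)=0$.
\end{enumerate}
\smallskip\hrule\medskip

Write $x_v=x_v(t(v)-1)$ for the final weight, $\omega_{uv}$ for the final overlap, and $\sigma_v$ for the indicator of $v\in A$. Steps (1)--(4) are determined by the earlier rounds. Loads and overlaps never decrease, so a discarded vertex never becomes active again.

\begin{lemma}\label{lem:basic}
The following statements hold for every vertex $v$.
\begin{enumerate}
\item The weight of $v$ never exceeds $p_ve^{\lambda_v+1}$, which is at most $\tau_v$.
\item If $v$ is the head of an ordered edge $e$ and $e-v\subseteq A$, then $x_v=0$. In particular, $A$ contains no ordered edge.
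\item $\E x_v\geq p_v-\P(v\text{ is discarded})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on time, each $\pi_w$ used to update $v$ is at most $\tau_v\leq1/2$, so $-\log(1-\pi_w)\leq(1+2\tau_v)\pi_w$. These $\pi_w$ sum to at most $\lambda_v$, and (1) follows from \eqref{eq:caps}. In (2), the weight of $v$ is set to zero when the neck is selected.

By separation, the vertices of $N_t(v)$ lie in different blocks. Given the past, they are therefore all unselected with probability $\prod_{w\in N_t(v)}(1-\pi_w)$. So the weight keeps its conditional mean while $v$ is active. It drops by at most $1$ when $v$ is first discarded, which gives (3).
\end{proof}

The next lemma is the main tool. It needs no assumption on cycles or codegrees.

\begin{lemma}\label{lem:joint}
Let $P,Q,R$ be disjoint vertex sets, let $S=P\cup Q$, and suppose that $\tau_a\leq\tau$ for all $a\in S\cup R$. Then
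\[
 \E\Bigg[\exp\Big(-2\sum_{\{a,b\}\in\binom S2}\omega_{ab}\Big)\prod_{a\in P}x_a\prod_{a\in Q\cup R}\sigma_a\Bigg]
 \leq e^{2\tau|S\cup R|^2}\,\tau^{|R|}\prod_{a\in S}p_a.
\]
\end{lemma}

\begin{proof}
For $t<t(a)$, put $z_a(t)=x_a(t)$ if $a\in S$, and $z_a(t)=\tau$ if $a\in R$. For $t\geq t(a)$, put $z_a(t)=x_a$ if $a\in P$, and $z_a(t)=\sigma_a$ if $a\in Q\cup R$. Define
\[
 \Phi_t=\exp\Big(-2\sum_{\{a,b\}\in\binom S2}\omega_{ab}(t)\Big)\prod_{a\in S\cup R}z_a(t).
\]
Let $J_t$ be the set of vertices of $Q\cup R$ of time $t$. Since $\Phi_0=\tau^{|R|}\prod_{a\in S}p_a$, it suffices to show that, given the first $t-1$ rounds, the mean of $\Phi_t$ is at most $e^{2\tau|S||J_t|}\Phi_{t-1}$.

Let $U=\{a\in S:t(a)>t\}$. If a vertex of $U$ is not active, then $\Phi_t=0$. Otherwise put $W=\bigcup_{a\in U}N_t(a)$. A block $B$ of time $t$ selects no vertex of $W$ with probability $1-\pi(B\cap W)\leq\prod_{w\in B\cap W}(1-\pi_w)$. The blocks meeting $J_t$ contain at most $|S||J_t|$ vertices of $W$, and each of these has $1-\pi_w\geq e^{-2\tau}$. So the conditional probability that $J_t\subseteq A$ and $A\cap W=\varnothing$ is at most
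\[
 e^{2\tau|S||J_t|}\prod_{a\in J_t}\pi_a\prod_{w\in W}(1-\pi_w).
\]
Outside this event $\Phi_t=0$. On it, the product of the weights of $U$ is multiplied by $\prod_{w\in W}(1-\pi_w)^{-n_w}$, where $n_w=|\{a\in U:w\in N_t(a)\}|$. Now $\pi_a\leq z_a(t-1)$ for $a\in J_t$, and
\[
 \prod_{w\in W}(1-\pi_w)^{1-n_w}\leq\exp\Big(2\sum_{w\in W}\binom{n_w}2\pi_w\Big)
 =\exp\Big(2\sum_{\{a,b\}\in\binom S2}\big(\omega_{ab}(t)-\omega_{ab}(t-1)\big)\Big).
\]
This is cancelled by the change in the exponential factor of $\Phi_t$.
\end{proof}

A \emphd{monomial} is a random variable
\[
 X_i=\prod_{a\in P_i}x_a\prod_{a\in S_i\setminus P_i}\sigma_a,\qquad P_i\subseteq S_i\subseteq V(G).
\]
We call $S_i$ its \emphd{support} and put $t_i=\max_{a\in S_i}t(a)$. Its \emphd{$(Z,\delta)$-truncation} equals $X_i$ if $\omega_{ab}(t_i-1)\leq\delta$ for all distinct $a,b\in Z$, and equals $0$ otherwise.

\begin{lemma}\label{lem:tail}
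Let $m\geq1$ be an integer and let $0<\delta,\tau\leq m^{-2}$. Let $Y_i$ be the $(Z,\delta)$-truncations of finitely many monomials. Suppose that $|S_i|\leq k$ and that $\tau_a\leq\tau$ on each support. Put $\rho_a=p_a$ for $a\in Z$ and $\rho_a=\tau$ otherwise, and define
\[
 \phi_i(W)=\tau^{|P_i\cap W|}\prod_{a\in S_i\setminus W}\rho_a.
\]
If $\sum_i\phi_i(W)\leq M$ whenever $|W|\leq km$, then $\P(\sum_iY_i\geq y)\leq e^{3k^2}(M/y)^m$ for $y>0$.
\end{lemma}

\begin{proof}
Consider a product $Y_{i_1}\cdots Y_{i_m}$. Let $S=Z\cap\bigcup_jS_{i_j}$ and $t=\max_jt_{i_j}$. Overlaps inside $S$ do not change after round $t-1$. So if the product is nonzero, they are all at most $\delta$, and twice their sum is at most $k^2$.

For each vertex, keep only its first factor in the product. Bound each later factor $x_a$ by $\tau$ and each later factor $\sigma_a$ by $1$. Bound also each kept factor $x_a$ with $a\notin Z$ by $\tau$. Apply Lemma~\ref{lem:joint} to what remains, taking $R$ to be the remaining vertices outside $Z$. Since $2\tau(km)^2\leq2k^2$, this verifies the hypothesis of Lemma~\ref{lem:moment} with $C=e^{3k^2}$.
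\end{proof}

The \emphd{load monomial} of an ordered edge with neck $w$ is $x_w\prod_a\sigma_a$, where $a$ ranges over the base. Let $\widehat h_v$ be the sum of the $(Z_v,\delta_v)$-truncated load monomials of the edges with head $v$. Since $\pi_w\leq x_w$, step (3) shows that
\begin{equation}\label{eq:discard}
 \text{if $v$ is discarded, then $\widehat h_v>\lambda_v$ or $\omega_{ab}>\delta_v$ for some distinct $a,b\in Z_v$.}
\end{equation}

\section{Proof of Theorem~\ref{thm:ordered}}\label{sec:ordered}

Let $H$ be ordered as in Theorem~\ref{thm:ordered}, and write $d_v=d_i$ for $v=v_i$. For later use we also allow $r=1$, in which case we assume that $H$ is a $C_4$-free graph. Run Algorithm~1 on $H$ with singleton blocks and $t(v_i)=i$. Let $Z_v$ be the union of the sets $e-v$ over the edges $e$ with head $v$, and put
\begin{equation}\label{eq:parameters}
\begin{gathered}
 \ell_v=\tfrac1r\log d_v,\qquad \mu_v=\ell_v-13\log\ell_v,\qquad p_v=(\mu_v/d_v)^{1/r},\\
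 \lambda_v=\mu_v+2,\qquad\delta_v=\ell_v^{-7},\qquad\tau_v=\ell_v^{-11}.
\end{gathered}
\end{equation}
For large $d_*$, the numbers $p_v,\delta_v,\tau_v$ are nondecreasing along the order. Also $p_ve^{\lambda_v+1}\leq e^3\ell_v^{-12}$, so \eqref{eq:caps} holds. Every edge is ordered, and hence $A$ is independent.

\begin{prop}\label{prop:ordered}
If $d_*$ is sufficiently large, then for every vertex $v$:
\begin{enumerate}
\item $\P(\omega_{uv}>\delta_v)\leq e^{-\ell_v^2}$ for every $u$ preceding $v$;
\item $\P(v\in A)=\E x_v\geq p_v-e^{-\ell_v^2/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Drop the subscript $v$ from the parameters, and put $m=\lceil\ell^3\rceil$. We apply Lemma~\ref{lem:tail} with $Z=Z_v$. Note that $\phi_i(W)\leq\tau$ for every monomial with $P_i\neq\varnothing$.

If $r=1$, then $u$ and $v$ have at most one common neighbor, so $\omega_{uv}\leq\tau\leq\delta$. Suppose that $r\geq2$. Consider the edges $e$ with head $v$ whose neck is also the neck of an edge $e'$ with head $u$. By linearity $e'$ is unique. Choose a vertex $c(e)$ in the base of $e'$. Linearity gives $c(e)\notin e$. It also shows that $c(e)$ determines $e'$, hence the neck, and hence $e$.

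Multiply the load monomial of each such $e$ by $\sigma_{c(e)}$. The overlap $\omega_{uv}$ grows only in rounds in which $v$ is active. It is therefore at most the sum of the $(Z_v,\delta)$-truncations of these monomials. Every vertex lies in at most two of their supports. Treating separately the supports that miss $W$ and those that meet it, we obtain for $|W|\leq(r+1)m$ that
\[
 \sum_i\phi_i(W)\leq dp^r\tau+2|W|\tau=O(\ell^{-8})\leq\delta/2.
\]
Thus $\P(\omega_{uv}>\delta)=O(2^{-m})$, which proves (1).

The load monomials of the edges with head $v$ have disjoint supports contained in $Z_v$. For them, $\sum_i\phi_i(W)\leq dp^r+rm\tau\leq\mu+1$ when $|W|\leq rm$. Hence
\[
 \P(\widehat h_v>\lambda)\leq e^{3r^2}\Big(1-\frac1{\mu+2}\Big)^m\leq e^{3r^2}e^{-\ell^2}.
\]
Each $b\in Z_v$ has $\delta_b\leq\delta$ and $\ell_b\geq\ell$. By (1) and \eqref{eq:discard}, the vertex $v$ is discarded with probability at most $(e^{3r^2}+r^2d^2)e^{-\ell^2}\leq e^{-\ell^2/2}$. Since $\pi_v=x_v$ for singleton blocks, Lemma~\ref{lem:basic} gives (2).
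\end{proof}

For large $d_*$ we have $p_v-e^{-\ell_v^2/2}\geq((\ell_v-14\log\ell_v)/d_v)^{1/r}$. Taking $I=A$ proves Theorem~\ref{thm:ordered}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first show that if $H$ is linear, with $n$ vertices and maximum degree at most $\Delta$, then
\begin{equation}\label{eq:maxdegree}
 \Delta\left(\frac{\alpha(H)}n\right)^r\geq\Lambda+\Big(1-\frac1r-o(1)\Big)\log\Lambda,\qquad\text{where }\Lambda=\frac1r\log\Delta.
\end{equation}
All asymptotics here are as $\Delta\to\infty$, uniformly in $H$.

\subsection*{The first selection}
Put each vertex into $V_1$ or $V_2$ by an independent fair coin. Let $d_0=(1+\Lambda^{-2})2^{-r}\Delta$. Call $v$ \emph{exceptional} if more than $d_0$ edges $e\ni v$ satisfy $e-v\subseteq V_1$. This event is independent of the coin of $v$. By linearity and Theorem~\ref{thm:mcd}, its probability is $\exp(-\Omega(\Delta/\Lambda^4))$.

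Delete the exceptional vertices, and keep only the remaining edges with at most one vertex in $V_2$. Order $V_1$ before $V_2$, and run the process of Section~\ref{sec:ordered} with all $d_v=d_0$. Let $\ell,\mu,p$ be the common values in \eqref{eq:parameters}, so that $\mu=\Lambda-13\log\Lambda+O(1)$.

Set $A_1=A\cap V_1$. Given the outcome of the process, form $K$ by including each remaining $v\in V_2$ independently with probability $x_v/(pe^{\mu+3})$. This is at most $1$ by Lemma~\ref{lem:basic}(1). By Lemma~\ref{lem:basic}(2), every edge of $H$ inside $A_1\cup K$ has at least two vertices in $K$. So every independent set of $H[K|A_1]$ can be added to $A_1$.

Put $y=p/2$ and $z=e^{-\mu-3}/2$. Proposition~\ref{prop:ordered}(2) gives
\begin{equation}\label{eq:sizes}
 \E|A_1|\geq(1-\Lambda^{-2})yn,\qquad\E|K|\geq(1-\Lambda^{-2})zn.
\end{equation}
By Proposition~\ref{prop:ordered}(1), the overlaps in a set of bounded size are all at most $\ell^{-7}$, except with probability $O(e^{-\ell^2})$. This error is smaller than any fixed power of $p$. Lemma~\ref{lem:joint} therefore shows that, for disjoint sets $P,Q$ with $|P\cup Q|\leq4r$,
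\begin{equation}\label{eq:spread}
 \P(P\subseteq K,\ Q\subseteq A_1)\leq(1+o(1))z^{|P|}y^{|Q|}.
\end{equation}
Define $D=r\Delta y^{r-1}z$. The parameters satisfy
\begin{equation}\label{eq:scales}
 \Delta y^r=\frac{\mu}{1+\Lambda^{-2}},\qquad z=\Theta(\Lambda^{13}\Delta^{-1/r}),\qquad D=\Theta(\Lambda z/y)=\Theta(\Lambda^{14-1/r}).
\end{equation}

\subsection*{The residual trace}
By linearity, $H$ has $O(n\Delta^{k-1})$ copies of $C_k$ for $k\in\{3,4\}$. Call such a copy \emph{loose} if its edges cover $kr$ vertices. Every $C_3$ is loose. In a $C_4$ that is not loose, two opposite edges meet, and together with a third edge of the cycle they form a $C_3$.

By \eqref{eq:spread}, the expected number of loose copies of $C_3$ and $C_4$ inside $A_1\cup K$ is at most $n\Delta^{-1+o(1)}$. This is $o(nz)$ because $r\geq2$. Remove from $K$ all vertices covered by these copies, and call the remaining set $K'$. A cycle in a trace lifts to a cycle of the same length in $H$, so $F=H[K'|A_1]$ is uncrowded. From \eqref{eq:sizes}--\eqref{eq:scales} and $|E(H)|\leq n\Delta/(r+1)$ we get
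\begin{equation}\label{eq:trace}
\begin{gathered}
 \E|K'|\geq(1-o(1))nz,\qquad 2\,\E|E_1(F)|\leq(1+o(1))nzD,\\
 \E|E_j(F)|=O(nzD^j\Lambda^{1-j})\qquad(2\leq j\leq r).
\end{gathered}
\end{equation}

\subsection*{The second selection}
Fix $F$. Apply Section~\ref{sec:ordered}, in the graph case, to $(K',E_1(F))$. Order the vertices by decreasing degree in this graph, and take $d_v=\deg(v)+D/\log D$. The output $A_2$ satisfies
\[
 \P(v\in A_2)\geq(1-o(1))\frac{\log D}{d_v}\geq(1-o(1))\frac{\log D}{D}\Big(2-\frac{d_v}D\Big),
\]
where the $o(1)$ depends only on $D$. All initial weights are at most $(\log D)^2/D$.

Two vertices in a larger edge $e$ of $F$ have no common neighbor in the graph, so their overlap is zero. Lemma~\ref{lem:joint} gives $\P(e\subseteq A_2)\leq2((\log D)^2/D)^{|e|}$. Delete one vertex from each such edge inside $A_2$, and average over $F$. By \eqref{eq:trace} and \eqref{eq:scales},
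\[
 \E\alpha(F)\geq(1-o(1))\frac{nz\log D}{D}-O\Big(\frac{nz(\log D)^{2r+2}}{D\Lambda}\Big)=(1-o(1))\frac{ny\log D}{r\mu}.
\]
Since $\alpha(H)\geq\E|A_1|+\E\alpha(F)$, Bernoulli's inequality yields
\[
 \Delta\left(\frac{\alpha(H)}n\right)^r\geq\frac{\mu}{1+\Lambda^{-2}}\Big(1-\Lambda^{-2}+(1-o(1))\frac{\log D}{r\mu}\Big)^r\geq\mu+(1-o(1))\log D.
\]
As $\log D=(14-1/r)\log\Lambda+O(1)$, this proves \eqref{eq:maxdegree}.

\subsection*{Passing to average degree}
Let $g(x)=\frac1r(\log x+(r-1-\eta/2)\log\log x)$. By \eqref{eq:maxdegree}, for large $x$, every linear hypergraph of maximum degree at most $x$ has independence ratio at least $(g(x)/x)^{1/r}$.

Now let $H$ have large average degree $d$, and put $a=\alpha(H)/n$. We may assume that $da^r\leq\log d$, as otherwise we are done. For $1/\log d\leq s\leq1$, define
\[
 \psi(s)=(s/a)^r\big(g(d)+\log s-1\big).
\]
Then $\psi(s)\geq s^rd/(2r)$, and so
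\[
 g(\psi(s))\geq g(d)+\log s-\tfrac1r\log(2r)-o(1)>g(d)+\log s-1.
\]
An induced subhypergraph with at least $sn$ vertices and maximum degree at most $\psi(s)$ would thus have an independent set larger than $an$. Hence no such subhypergraph exists.

Remove the vertices of $H$ one at a time, always taking a vertex of maximum degree. When $i$ vertices remain, this removes at least $\psi(s)$ edges for every admissible $s\leq i/n$. Therefore
\[
 \frac{d}{r+1}=\frac{|E(H)|}{n}\geq\int_{1/\log d}^1\psi(s)\,ds\geq\frac{g(d)-2}{(r+1)a^r}.
\]
So $da^r\geq g(d)-2$, and Theorem~\ref{thm:main} follows for large $d$.

\section{Proofs of Theorems~\ref{thm:color} and~\ref{thm:codegree}}\label{sec:color}

Both theorems rest on the following statement about transversals.

\begin{prop}\label{prop:transversal}
Let $r\geq2$ and $\eta>0$, let $D$ be sufficiently large, and put $\Lambda=\log D$. Let $G$ be an $(r+1)$-uniform hypergraph with
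\[
 \Delta_1(G)\leq D^r,\qquad\Gamma(G)\leq\Lambda^{-16r}D^r,\qquad\Delta_j(G)\leq\Lambda^{-16r}D^{r+1-j}\quad(2\leq j\leq r).
\]
Then every separated partition of $V(G)$ into lists of size at least $(1+\eta)D/\Lambda^{1/r}$ has an independent transversal.
\end{prop}

Applying this to covers, with $D=\Delta^{1/r}$ and with $\eta/2$ in place of $\eta$, gives Theorem~\ref{thm:color} and Theorem~\ref{thm:codegree}(b). We prove the proposition first and then deduce Theorem~\ref{thm:codegree}(a).

\subsection*{Blocks and times}
Put $\eps=\eta/10$ and
\begin{gather*}
 p=\frac{((1-3\eps)\Lambda)^{1/r}}D,\qquad\lambda=(1-2\eps)\Lambda,\qquad\tau=D^{-\eps},\\
 T=\lceil\Lambda^3\rceil,\qquad m=\lceil\Lambda^5\rceil,\qquad\delta=m^{-2}.
\end{gather*}
In each list choose a \emphd{main block} of size $\lceil(1+\eps)/p\rceil$ and a disjoint \emphd{reserve block} of size $\lceil\eps/p\rceil$. Delete all other vertices. Each list now has size at most $2/p$.

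Give every reserve block time $T+1$. Main blocks will have times in $\{1,\ldots,T\}$. Call an edge \emphd{tied} if two of its main vertices have the same time. We choose the times so that
\begin{equation}\label{eq:ties}
 \text{every vertex lies in $O(D^r/T)$ tied edges.}
\end{equation}
To do so, choose them independently and uniformly. Condition on the time of a vertex $v$. The mean number of tied edges at $v$ is at most $\binom{r+1}2D^r/T$. Another block $B$ changes this number by at most the number $c_B$ of edges through $v$ that meet $B$. Separation gives $c_B\leq\Delta_2(G)\leq D^{r-1}$, and $\sum_Bc_B\leq rD^r$. By Theorem~\ref{thm:mcd}, an excess of $D^r/T$ has probability at most $\exp(-2D/(rT^2))$. Each of these events shares a trial with $D^{O(1)}$ others, so Theorem~\ref{thm:lll} gives \eqref{eq:ties}.

Fix such times. Run the first $T$ rounds of Algorithm~1 with the parameters $p,\lambda,\delta,\tau$ at every vertex, and with $Z_v=\bigcup_{u\in N[v]}N[u]$. Condition \eqref{eq:caps} holds. Call an event \emph{rare} if its probability is $e^{-\Omega(m)}$. A union of $D^{O(1)}$ rare events is rare.

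\subsection*{Loads, overlaps and block weights}
Put $\zeta=m^r\Lambda^{1-16r}$. For every vertex $v$ and every set $W$ of size $O(m)$,
\begin{equation}\label{eq:partial}
 \sum_{\substack{e\ni v\\ 0<|(e-v)\cap W|<r}}p^{|(e-v)\setminus W|}\leq\sum_{j=1}^{r-1}|W|^j\Delta_{j+1}(G)p^{r-j}=O(\zeta).
\end{equation}
There are $O(m^r)$ edges $e\ni v$ with $e-v\subseteq W$, and $D^rp^r\leq\Lambda$. Thus also
\begin{equation}\label{eq:all}
 \sum_{e\ni v}p^{|(e-v)\setminus W|}=O(m^r).
\end{equation}

\begin{claim}\label{claim:overlap}
For distinct vertices $u,v$, the event $\omega_{uv}>\delta$ is rare. The event that a given vertex is discarded is rare.
\end{claim}

\begin{proof}
Consider pairs $e,e'$ of ordered edges with heads $u,v$ and a common neck $w$. For each pair take the monomial with $S_i=(e-u)\cup(e'-v)$ and $P_i=\{w\}$. Its support lies in $N[w]\subseteq Z_v$. Since $\omega_{uv}$ grows only while $v$ is active, it is at most the sum of the $(Z_v,\delta)$-truncations of these monomials. We estimate $\sum_i\phi_i(W)$ for $|W|\leq2rm$.

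First take the supports that miss $W$. Pairs with $e-u=e'-v$ contribute at most $\Gamma(G)p^r\leq\zeta$. The other pairs contribute $O(\Lambda\zeta)$, by summing over $e$ and applying \eqref{eq:partial} to the set $e-u$. Supports contained in $W$ contribute $O(m^{2r}\tau)$.

For the remaining supports we may assume, at the cost of a factor $2$, that $e-u$ meets $W$. The set $e'-v$ meets $W'=W\cup(e-u)$, and
\[
 \phi_i(W)\leq p^{|(e-u)\setminus W|}\,p^{|(e'-v)\setminus W'|},
\]
where at least one exponent is positive. By \eqref{eq:partial} and \eqref{eq:all}, these pairs contribute $O(m^r\zeta)$. The total is $O(\Lambda^{1-6r})=o(\delta)$, and Lemma~\ref{lem:tail} gives the first assertion.

For the load monomials at $v$, \eqref{eq:partial} gives $\sum_i\phi_i(W)\leq(1-3\eps)\Lambda+O(\zeta+m^r\tau)$. So $\widehat h_v>\lambda$ is rare by Lemma~\ref{lem:tail}. The second assertion now follows from \eqref{eq:discard}.
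\end{proof}

\begin{claim}\label{claim:weight}
For each block $B$, the event $\sum_{v\in B}x_v<(1-1/T)p|B|$ is rare.
\end{claim}

\begin{proof}
Condition on the history before a round $t$ that precedes the time of $B$. Suppose that all vertices of $B$ are active and that their total weight is at least $\eps/2$. By separation, the sets $N_t(v)$ for $v\in B$ are disjoint. Regard each block of time $t$ as a ball. It falls into bin $v$ if it selects a vertex of $N_t(v)$, and into a spare bin if there is no such $v$.

The new total weight of $B$ is a combination of empty-bin indicators with coefficients in $[0,\tau]$, and its mean is the old total. By Theorem~\ref{thm:chernoff}, it falls below $1-T^{-2}$ times the old total with probability at most $\exp(-\eps/(4T^4\tau))$. We have $(1-T^{-2})^Tp|B|\geq(1-1/T)p|B|\geq\eps/2$. A union bound over the first round with such a fall, together with Claim~\ref{claim:overlap}, finishes the proof.
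\end{proof}

\subsection*{Repairing the conflicts}
For an edge $e$, let $X_e$ be the product of $x_a$ over its reserve vertices and of $\sigma_a$ over its main vertices. For a reserve block $B$, define
\[
 \Psi_B=\sum_{\substack{e\text{ tied}\\ e\cap B\neq\varnothing}}X_e+\sum_{(e,e')}X_eX_{e'}.
\]
The second sum is over pairs of edges with three properties: $e$ meets $B$; the edge $e'$ is tied and consists of main vertices; and some list not containing $B$ contains both a reserve vertex of $e$ and a vertex of $e'$. By separation of the lists, $e$ and $e'$ are disjoint. So every term of $\Psi_B$ is a monomial.

\begin{claim}\label{claim:repair}
For each reserve block $B$, the event $\Psi_B>\Lambda^{-1/2}$ is rare.
\end{claim}

\begin{proof}
Let $Z$ be the union of the supports. It has size $D^{O(1)}$, so by Claim~\ref{claim:overlap} it suffices to treat the $(Z,\delta)$-truncated sum. Let $|W|\leq(2r+2)m$.

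The sum of $p^{r+1}$ over the edges meeting a given list is $O(\Lambda)$. Over the tied ones it is $O(\Lambda/T)$, by \eqref{eq:ties}. So supports that miss $W$ contribute $O(\Lambda^2/T)$ to $\sum_i\phi_i(W)$. Summing \eqref{eq:all} over $v\in W$ gives
\begin{equation}\label{eq:meet}
 \sum_{e':\,e'\cap W\neq\varnothing}p^{|e'\setminus W|}=O(m^{r+1}).
\end{equation}

Suppose that $e$ meets $W$. Its vertex in $B$ lies in $N[a]$ for some $a\in W$, so by separation there are at most $|W|$ choices for it. That vertex contributes a factor of at most $\tau$ to $\phi_i(W)$. By \eqref{eq:all}, the sum over these edges $e$ is $O(\tau m^{r+1})$. For each $e$, the further sum over $e'$ is $O(\Lambda/T+m^{r+1})$ by \eqref{eq:meet}. These terms therefore contribute $O(\tau m^{2r+2})$.

Finally, suppose that $e'$ meets $W$ and $e$ does not. Given $e'$, the edge $e$ meets $B$ and one of at most $r+1$ other lists. By separation there are at most $(r+1)|B|\Delta_2(G)$ choices for $e$, and the sum of $p^{r+1}$ over them is $O(\Lambda/D)=O(\tau)$. By \eqref{eq:meet}, these terms contribute $O(\tau m^{r+1})$.

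Thus $\sum_i\phi_i(W)=O(1/\Lambda)$, and Lemma~\ref{lem:tail} applies.
\end{proof}

Realize the selections by one independent uniform random variable for each main block. Join two lists if some edge meets both. This graph has maximum degree $D^{O(1)}$, and each step of Algorithm~1 uses only information at bounded distance in it. So each event in Claims~\ref{claim:weight} and~\ref{claim:repair} is determined by the trials within distance $O(T)$ of its block. It shares a trial with at most $D^{O(T)}=e^{O(\Lambda^4)}$ other such events, and its probability is $e^{-\Omega(\Lambda^5)}$. By Theorem~\ref{thm:lll}, we can fix an outcome in which none of them occurs.

Every main block now has total weight at least $1$, so it has selected exactly one vertex. Every reserve block has total weight at least $\eps/2$. Call a list \emph{spoiled} if it meets an edge contained in $A$. By Lemma~\ref{lem:basic}(2), such an edge is tied. Independently in each spoiled list, replace the selected vertex by a random reserve vertex, chosen with probability proportional to its weight.

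An edge $e$ lies in the resulting transversal with probability at most $(2/\eps)^{r+1}X_e$. Suppose that this probability is positive. Then $e$ has a reserve vertex, and all its reserve vertices lie in spoiled lists. Moreover, $e$ is not ordered, since its head would otherwise be a reserve vertex of weight zero. So $e$ is tied or has at least two reserve vertices. In the latter case, for each reserve block $B$ meeting $e$, the sum $\Psi_B$ contains a term $X_eX_{e'}$ with $X_{e'}=1$.

It follows that the probabilities of the edges meeting a reserve block $B$ sum to at most $(2/\eps)^{r+1}\Psi_B=o(1)$. Each edge involves at most $r+1$ random choices. A last application of Theorem~\ref{thm:lll} gives an independent transversal and proves Proposition~\ref{prop:transversal}.

\subsection*{Sparsifying the lists}
It remains to prove Theorem~\ref{thm:codegree}(a). Asymptotics are now as $f\to\infty$. Put $\theta=(\log f)^{-20r}$ and
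\[
 M_1(D)=D^r,\qquad M_j(D)=\theta D^{r+1-j}\ \ (1<j<r),\qquad M_r(D)=D/f,\qquad M_{r+1}(D)=1.
\]
Say that a list cover $G$ has \emph{type} $(D,\gamma)$ if $\Delta_j(G)\leq M_j(D)$ for all $j$ and every list has size at least $\gamma D$. We start with a list cover of type $(D,\gamma)$, where $D=\Delta^{1/r}$ and $\gamma=(1+\eta/2)(\log f)^{-1/r}$, and we must find an independent transversal. Since $H$ has an edge, $D\geq f$.

One sampling step is as follows. Shorten the lists to size $\lceil\gamma D\rceil$. Put $D_0=\sqrt D$ if $D>f^4$, and $D_0=f^{1-\eps}$ otherwise, where again $\eps=\eta/10$. In both cases $D_0\geq D^{1/5}$. Sample each vertex independently with probability $\rho=D_0/D$.

Let $\xi=1/\log D$ and $m=\lceil(\log D)^3\rceil$. Let $\mathcal E$ be a family of edges containing a fixed $j$-set $R$, where $1\leq j\leq r$. Apply Lemma~\ref{lem:moment} with $S_e=e\setminus R$, $\phi_e(W)=\rho^{|S_e\setminus W|}$ and $C=1$, grouping the edges by $S_e\cap W$. Except with probability $(1+\xi)^{-m}=e^{-\Omega(\log^2D)}$, the number of $e\in\mathcal E$ for which all of $e\setminus R$ is sampled is at most
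\begin{equation}\label{eq:sampling}
 (1+\xi)\Big(|\mathcal E|\rho^{r+1-j}+(rm)^r\max_{i>j}M_i(D_0)\Big).
\end{equation}
Each event used below shares a trial with $D^{O(1)}$ others. So Theorem~\ref{thm:lll} lets us impose all the bounds of one step simultaneously.

Suppose that $D>f^4$. Then $M_{j+1}(D_0)\leq D^{-1/4}M_j(D_0)$ for $1\leq j\leq r$. By \eqref{eq:sampling}, the sampled cover has $\Delta_j\leq(1+2\xi)M_j(D_0)$. By Theorem~\ref{thm:chernoff}, each list keeps at least $(1-\xi)\gamma D_0$ vertices. We obtain a cover of type $((1+2\xi)\sqrt D,(1-3\xi)\gamma)$. Repeat this step until $f\leq D\leq f^4$. The values of $\log D$ decrease geometrically, so $\gamma$ changes in total by a factor $1-O(1/\log f)$.

Now suppose that $f\leq D\leq f^4$. Call two distinct vertices \emph{twins} if more than $\theta D^r$ sets of size $r$ form an edge with each of them. A vertex has at most $\Delta_1(G)\Delta_r(G)/(\theta D^r)\leq D/(\theta f)$ twins. Perform the sampling step, and then delete every sampled vertex that has a sampled twin. A sampled vertex is deleted with conditional probability at most $f^{-\eps}/\theta=o(1)$. The vertices of one list lie in different components of a list cover, so they survive independently. By Theorem~\ref{thm:chernoff}, each list keeps at least $(1-o(1))\gamma D_0$ vertices.

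The second summand in \eqref{eq:sampling} is at most $(rm)^rD_0^{r-j}=o(\theta D_0^{r+1-j})$. Apply \eqref{eq:sampling} to all edges through each $j$-set. For each pair $u,v$ of non-twins, apply it also with $R=\{u\}$ to the edges $e\ni u$ such that $(e-u)\cup\{v\}$ is an edge, whenever there are any. The resulting cover satisfies
\[
 \Delta_1\leq(1+o(1))D_0^r,\qquad\Gamma\leq2\theta D_0^r,\qquad\Delta_j\leq2\theta D_0^{r+1-j}\quad(2\leq j\leq r).
\]
Since $\log D_0=(1-\eps)\log f$, Proposition~\ref{prop:transversal} applies with $(1+o(1))D_0$ in place of $D$ and $\eta/4$ in place of $\eta$. This completes the proof of Theorem~\ref{thm:codegree}.

\section{Open problems and concluding remarks}\label{sec:open}

Nie and Verstraete~\cite{NV} analyzed the random greedy algorithm in regular hypergraphs whose girth is large in terms of $d$. Heuristically, its density follows the equation $y'=e^{-dy^r}$ with $y(0)=0$, for which $rd\,y(1)^r=\log d+(r-1)\log\log d+O(1)$. Theorem~\ref{thm:main} attains both terms under linearity alone. We do not claim that the second term is optimal.

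The main remaining problem is the leading constant in Theorem~\ref{thm:main}. Random regular hypergraphs show that it cannot exceed $((r+1)/r)^{1/r}$, and for Steiner triple systems this larger value is conjectured to be the truth; see the discussion in~\cite{SV}. Theorem~\ref{thm:ordered} suggests one way to approach this gap.

\begin{ques}
Let $r\geq2$, and let $H$ be a linear $(r+1)$-uniform hypergraph. Suppose that a head is chosen in each edge, not necessarily according to a vertex order, and that every vertex is the head of at most $d$ edges. Must the fractional chromatic number of $H$ be at most $(1+o(1))(rd/\log d)^{1/r}$?
\end{ques}

By Hall's theorem, a hypergraph of maximum degree $\Delta$ admits such a choice with $d=\lceil\Delta/(r+1)\rceil$. A positive answer would therefore give the optimal constant $((r+1)/r)^{1/r}$. Our proof needs the heads to come from an order.

\begin{thebibliography}{DLMVY26}

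\bibitem[ADN26]{ADN} P. Allen, A. Dhawan and J. A. Noel, \emph{Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs}, arXiv:2607.26271.

\bibitem[AKPSS82]{AKPSS} M. Ajtai, J. Koml\'os, J. Pintz, J. Spencer and E. Szemer\'edi, \emph{Extremal uncrowded hypergraphs}, J. Combin. Theory Ser. A \textbf{32} (1982), 321--335.

\bibitem[AKS99]{AKS} N. Alon, M. Krivelevich and B. Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem[BB16]{BB} P. Bennett and T. Bohman, \emph{A note on the random greedy independent set algorithm}, Random Structures Algorithms \textbf{49} (2016), 479--502.

\bibitem[BK19]{BK} A. Bernshteyn and A. Kostochka, \emph{DP-colorings of hypergraphs}, European J. Combin. \textbf{78} (2019), 134--146.

\bibitem[CJMS23]{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{A new lower bound for sphere packing}, arXiv:2312.10026.

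\bibitem[CM16]{CM} J. Cooper and D. Mubayi, \emph{Coloring sparse hypergraphs}, SIAM J. Discrete Math. \textbf{30} (2016), 1165--1180.

\bibitem[Dha26]{Dha} A. Dhawan, \emph{Fractional coloring via entropy}, arXiv:2603.17730.

\bibitem[DLMVY26]{DLMVY} A. Dhawan, L. Li, A. Methuku, M.-Q. Vo and K. Yuan, \emph{Random independent sets in uncrowded hypergraphs}, arXiv:2610.08707.

\bibitem[DLR95]{DLR} R. A. Duke, H. Lefmann and V. R\"odl, \emph{On uncrowded hypergraphs}, Random Structures Algorithms \textbf{6} (1995), 209--212.

\bibitem[DMV26a]{DMVa} A. Dhawan, A. Methuku and M.-Q. Vo, \emph{The independence number of uncrowded hypergraphs: bounds matching the shattering threshold}, arXiv:2606.18048v1.

\bibitem[DMV26b]{DMVb} A. Dhawan, A. Methuku and M.-Q. Vo, \emph{List coloring uncrowded hypergraphs at the shattering threshold}, arXiv:2606.18048 (revised version).

\bibitem[DR98]{DR} D. Dubhashi and D. Ranjan, \emph{Balls and bins: a study in negative dependence}, Random Structures Algorithms \textbf{13} (1998), 99--124.

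\bibitem[JR02]{JR} S. Janson and A. Ruci\'nski, \emph{The infamous upper tail}, Random Structures Algorithms \textbf{20} (2002), 317--342.

\bibitem[McD89]{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge University Press, 148--188.

\bibitem[MR02]{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem[MS25]{MS} A. Martinsson and R. Steiner, \emph{Random independent sets in triangle-free graphs}, Forum Math. Sigma \textbf{13} (2025), e156.

\bibitem[NV21]{NV} J. Nie and J. Verstraete, \emph{Randomized greedy algorithm for independent sets in regular uniform hypergraphs with large girth}, Random Structures Algorithms \textbf{59} (2021), 79--95.

\bibitem[SV26]{SV} J. Schillewaert and J. Verstraete, \emph{Maximal independent sets in set systems}, arXiv:2611.20167.

\bibitem[YZ26a]{YZa} J. Yu and J. Zhang, \emph{On independent sets in uncrowded uniform hypergraphs}, arXiv:2606.18171.

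\bibitem[YZ26b]{YZb} J. Yu and J. Zhang, \emph{Hypergraph independence bounds: from maximum degree to average degree}, arXiv:2604.28046.

\bibitem[YZ26c]{YZc} J. Yu and J. Zhang, \emph{A polynomial criterion for DP-coloring of uncrowded hypergraphs}, arXiv:2607.05256.

\bibitem[YZ26d]{YZd} J. Yu and J. Zhang, \emph{Random independent sets in triangle-free and linear Berge-$C_4$-free hypergraphs}, arXiv:2610.06499.

\end{thebibliography}

\end{document}
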